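\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\UG}{\mathcal U(G)}
\newcommand{\D}{\mathcal D}
\newcommand{\Cl}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\rchi}{\overline{\chi}}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Tor}{Tor}

\title[A short proof of the $L^2$-Hall property]{A short proof of the $L^2$-Hall property for graphs of free groups with cyclic edge groups}
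\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antol\'in and Jaikin-Zapirain defined the $L^2$-Hall property as a route to the Strengthened Hanna Neumann Conjecture. Fisher and Morales established it for every graph of free groups with cyclic edge groups that is hyperbolic relative to virtually abelian subgroups. We give a short proof of their theorem by extending affine actions from a finitely generated subgroup to a subgroup of finite index. The proof rests on Bass--Serre theory and the statement of Wise's separability theorem, and needs neither division rings nor von Neumann dimension. We also include a short derivation of the Hanna Neumann inequality for these groups.
\end{abstract}

\maketitle

\section{Introduction}

Howson \cite{How54} showed that two finitely generated subgroups $U$ and $V$ of a free group $G$ meet in a finitely generated subgroup, and Hanna Neumann \cite{Neu56} proposed a sharp bound for its rank. Walter Neumann's version of the bound \cite{Neu90}, the \emph{Strengthened Hanna Neumann Conjecture}, reads
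\begin{equation}\label{eq:SHNC}
    \sum_{t\in U\backslash G/V}\rchi(U\cap tVt\inv)\leq\rchi(U)\,\rchi(V),
\end{equation}
where $\rchi=\max\{-\chi,0\}$. There are proofs by Friedman \cite{Fri15}, Mineyev \cite{Min12} and Jaikin-Zapirain \cite{Jai17}.

To extend \eqref{eq:SHNC} to surface groups, Antol\'in and Jaikin-Zapirain \cite{AJ22} isolated a homological form of Marshall Hall's theorem \cite{Hal49}. Write $\UG$ for the algebra of operators affiliated to the von Neumann algebra of a group $G$. Given $H\leq K\leq G$, one calls $H$ \emph{$L^2$-independent} in $K$ if the kernel of $H_1(H;\UG)\to H_1(K;\UG)$ has dimension zero over $\UG$. The group $G$ is \emph{$L^2$-Hall} if each finitely generated subgroup is $L^2$-independent in some subgroup of finite index. Free groups and surface groups are $L^2$-Hall \cite{AJ22}, and so are limit groups (see \cite{BK23} and \cite[Theorem B]{FM23}).

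Our purpose is to give a short proof of the main theorem of Fisher and Morales \cite[Theorem A]{FM23}. We obtain it in a slightly stronger form. Call a ring $R$ \emph{admissible} if it comes with a homomorphism $\Z[G]\to R$ under which $1-g$ becomes invertible for every $g\neq1$. For torsion-free $G$, the ring $\UG$ is admissible.

\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups, and assume that $G$ is hyperbolic relative to virtually abelian subgroups. Every finitely generated $H\leq G$ lies in a finite-index subgroup $K\leq G$ such that $H_1(H;R)\to H_1(K;R)$ is injective for all admissible rings $R$. In particular, $G$ is $L^2$-Hall.
\end{mainthm}

The proof in \cite{FM23} is the only one that we know of. It first shows, using Hughes-free division rings, that in this setting the $L^2$-Hall property passes to finite-index overgroups, and it treats free products separately. These results, together with Wise's theorems on separability and clean covers \cite{Wis00}, reduce the problem to clean graphs of spaces without immersed Klein bottles. The $L^2$-homology is then followed through each stage of Wise's construction of a finite cover.

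We work instead with $1$-cocycles, viewed as affine actions. When $1-g$ is invertible, an affine map with linear part $g$ has exactly one fixed point and is determined by it. So actions of two adjacent vertex groups can be glued as soon as the edge group fixes the same point on both sides. Given an action of $H$, we choose all these points in advance, one for each commensurability class of cyclic subgroups. The choice can be made $H$-equivariant because commensurators are virtually abelian, and Hall's theorem realises it in each vertex group separately. Since an element and its powers share their fixed point, no covering degrees have to be matched, and none of the reductions above is needed.

The finite-index subgroup is supplied by two known devices, both proved below. Lemma \ref{lem:hall} is Hall's theorem with finitely many lines closed up, as in Wise \cite{Wis00} and Wilton \cite[Corollary 1.8]{Wil08}; the method is that of Stallings \cite{Sta83}. Lemma \ref{lem:cosets} is an instance of Niblo's doubling trick \cite{Nib92}, and we use it to control intersections in the manner of Minasyan \cite{Mina23}. Our Lemma \ref{lem:cyclic} is the affine counterpart of a Mayer--Vietoris argument in \cite[Section 3]{FM23}.

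\begin{rem}
Beyond standard facts about trees, relative hyperbolicity and $\UG$, the only result quoted in the proof of Theorem \ref{thm:A} is Wise's separability theorem (Theorem \ref{thm:wise}), which is also an input to \cite{FM23}. Separability alone does not give the conclusion: Wise's theorem applies to $F_2\times\Z$, which is not $L^2$-Hall. For that group, the equivariant choice of fixed points is what fails.
\end{rem}

Fisher and Morales deduce the following consequence \cite[Corollary C]{FM23}. We include a condensed version of the deduction, whose strategy is due to \cite{Jai17,AJ22}. We do not revisit the results of \cite{FM23} on limit groups.

\begin{maincor}[Corollary \ref{cor:SHNC}]\label{cor:B}
If $G$ is as in Theorem \ref{thm:A}, then \eqref{eq:SHNC} holds for all finitely generated $U,V\leq G$.
\end{maincor}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} states the background results. Section \ref{sec:affine} relates affine actions to $L^2$-independence, and Section \ref{sec:main} proves Theorem \ref{thm:A}. Section \ref{sec:SHNC}, on which nothing else depends, proves Corollary \ref{cor:B}.

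\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs of groups}\label{sub:BS}
A \emph{graph of free groups with cyclic edge groups} always has a finite underlying graph and finitely generated vertex groups; trivial edge groups are allowed. We use the same name for its fundamental group, which is torsion-free.

We need the structure theorem in the following form \cite[Chapter I, \S5]{Ser80}. Let $K$ act on an oriented tree $T$ with finite quotient, and write $K_x$ for the stabiliser of $x$. Lift a spanning tree of $K\backslash T$ to a subtree $T_0\subseteq T$. Lift each edge of $K\backslash T$ to an edge $e$ running from $u$ to $t_ew$, where $u,w\in T_0$ and $t_e\in K$. For the edges of the spanning tree, take $e\subseteq T_0$ and $t_e=1$. Then $K$ is presented by the groups $K_v$ for $v\in T_0$, the remaining letters $t_e$, and the relations
\begin{equation}\label{eq:rel}
    g=t_e\,g'\,t_e\inv\qquad(g\in K_e),
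\end{equation}
where $g$ is read in $K_u$ and $g':=t_e\inv gt_e$ is read in $K_w$. If a subgraph of $K\backslash T$ meets the spanning tree in a subtree, then its generators and relations present a subgroup $L\leq K$. One recovers $K$ from $L$ by finitely many amalgams and HNN extensions over the other edge groups.

If $K$ and the groups $K_e$ are finitely generated, then so is each $K_v$. Indeed, by the normal form theorem, $K_v$ is generated by its incident edge groups and the elements of $K_v$ used in spelling a finite generating set of $K$.

\subsection{Commensurators and separability}
Let $G$ be torsion-free. For $g,g'\in G\smallsetminus\{1\}$, write $g\sim g'$ if $\langle g\rangle\cap\langle g'\rangle\neq1$, and let $\Cl$ be the set of equivalence classes $[g]$. The group $G$ acts on $\Cl$ by conjugation, and the stabiliser of $[c]$ is the \emph{commensurator} $\Comm(c)$. Following Wise, $G$ is \emph{balanced} if $gc^ag\inv=c^b$ with $c\neq1$ forces $|a|=|b|$.

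\begin{lem}\label{lem:comm}
If $G$ is finitely generated, torsion-free and hyperbolic relative to virtually abelian subgroups, then every $\Comm(c)$ is virtually abelian and $G$ is balanced.
\end{lem}

\begin{proof}
Let $g\in\Comm(c)$. Suppose that a nontrivial power of $c$ lies in a conjugate $P$ of a peripheral subgroup. Then $P\cap gPg\inv$ is infinite, so $g\in P$ by almost malnormality \cite[Proposition 2.36]{Osi06a}. Otherwise, by \cite[Theorem 4.3]{Osi06b}, the nontrivial powers of $c$ each lie in a unique maximal virtually cyclic subgroup, namely
\[
    E=\{f\in G: fc^nf\inv=c^{\pm n}\text{ for some }n\geq1\}.
\]
Then $g$ normalises $E\cong\Z$, so $g\in E$. This proves the first claim.

If $gc^ag\inv=c^b$ with $a,b\neq0$, then $g,c\in\Comm(c)$, so $g^r$ commutes with $c^r$ for some $r\geq1$. Hence $c^{ra^r}=g^rc^{ra^r}g^{-r}=c^{rb^r}$ and $|a|=|b|$.
\end{proof}

Topological terms will refer to the profinite topology. Thus $Z\subseteq G$ is \emph{closed} if for each $g\notin Z$ there is a finite-index normal subgroup $N$ with $g\notin NZ$.

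\begin{thm}[{Wise \cite[Theorem 5.1]{Wis00}}]\label{thm:wise}
In a balanced graph of free groups with cyclic edge groups, every finitely generated subgroup is closed.
\end{thm}

\section{Affine actions and \texorpdfstring{$L^2$}{L2}-independence}\label{sec:affine}

In this section $G$ is any torsion-free group.

\begin{defn}
A left $\Z[G]$-module $M$ is \emph{admissible} if $1-g$ acts bijectively on $M$ for every $g\neq1$. An \emph{affine action} of $K\leq G$ is an action on an admissible module $M$ of the form $\alpha(g)x=gx+\delta(g)$. Equivalently, $\delta\colon K\to M$ is a $1$-cocycle. The action \emph{centred at} $q\in M$ is given by $\alpha(g)x=q+g(x-q)$; it is the only affine action of $K$ on $M$ that fixes $q$.
\end{defn}

\begin{lem}\label{lem:fix}
Let $\alpha$ be an affine action of $K\leq G$.
\begin{enumerate}
    \item Each nontrivial $g\in K$ has exactly one fixed point, and elements $g\sim g'$ of $K$ have the same one.
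    \item If $K$ is virtually abelian, then $K$ fixes a point.
\end{enumerate}
\end{lem}

\begin{proof}
The only fixed point of $g$ is $(1-g)\inv\delta(g)$. It is also fixed by the powers of $g$, which gives (1). For (2), we may assume that $K\neq1$, so that $K$ has an abelian normal subgroup $A\neq1$. Commuting elements preserve each other's fixed sets, so $A$ has exactly one fixed point. By normality, $K$ fixes it too.
\end{proof}

\begin{lem}\label{lem:cyclic}
Suppose that $K\leq G$ is an amalgam $L*_CQ$ or an HNN extension $L*_C$, with $C$ cyclic. Then every affine action of $L$ extends to $K$.
\end{lem}

\begin{proof}
Let $q$ be a fixed point of $C$. In the first case, centre the action of $Q$ at $q$. In the second, let $t$ be the stable letter, choose a fixed point $q'$ of $tCt\inv\leq L$, and let $t$ act by $x\mapsto q'+t(x-q)$.
\end{proof}

We take $H_1(K;R)$ to mean $\Tor_1^{\Z[K]}(R,\Z)$; passing to the opposite ring gives the other convention. The ring $\UG$ is admissible. Indeed, an element $g$ of infinite order fixes no nonzero vector of $\ell^2(G)$, so $1-g$ is not a zero divisor in the von Neumann algebra, and all such elements are inverted in $\UG$ \cite[Theorem 8.22]{Luc02}.

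\begin{lem}\label{lem:homology}
Let $H\leq K\leq G$. If every affine action of $H$ extends to $K$, then $H_1(H;R)\to H_1(K;R)$ is injective for every admissible ring $R$.
\end{lem}

\begin{proof}
Let $I_K\subseteq\Z[K]$ be the augmentation ideal. As $H_1(K;R)$ is naturally the kernel of $R\otimes_{\Z[K]}I_K\to R$, it suffices to find a left inverse to
\[
    \iota\colon M:=R\otimes_{\Z[H]}I_H\longrightarrow R\otimes_{\Z[K]}I_K.
\]
Being a left $R$-module, $M$ is admissible. So the cocycle $h\mapsto1\otimes(h-1)$ extends to a cocycle $\delta\colon K\to M$. The cocycle identity says that $g-1\mapsto\delta(g)$ is a $\Z[K]$-linear map $I_K\to M$, and its $R$-linear extension is a left inverse to $\iota$.
\end{proof}

\section{Graphs of free groups with cyclic edge groups}\label{sec:main}

\subsection{Finite-index subgroups}
The first lemma provides finite-index subgroups of the vertex groups, and the second provides one of the whole group.

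\begin{lem}\label{lem:hall}
Let $H\leq F$ be finitely generated free groups. Let $c_1,\dots,c_n\in F$ be nontrivial elements such that $H\cap\langle c_i\rangle=1$ for all $i$, and $hc_ih\inv\not\sim c_j$ for all $h\in H$ and $i\neq j$. Then, for some $m\geq1$ and $J\leq F$, there is a finite-index subgroup of $F$ of the form
\[
    H*\langle c_1^m\rangle*\dots*\langle c_n^m\rangle*J.
\]
\end{lem}

\begin{proof}
Fix a basis of $F$, and let $X$ be the cover of the rose corresponding to $H$, with vertex set $H\backslash F$ and base vertex $H$. It consists of a finite connected graph containing the base vertex, with trees attached.

Write $c\in\{c_1^{\pm1},\dots,c_n^{\pm1}\}$ as a reduced word $aba\inv$ with $b$ cyclically reduced. The infinite reduced word $c^\infty=abbb\cdots$ labels a ray from the base vertex. This ray visits the distinct vertices $Hab^k=Hc^ka$, so it runs off to infinity in one of the trees. Two of these $2n$ rays, for $c$ and $d$ say, are therefore either eventually disjoint or have a common tail. In the latter case $hc^\infty=d^\infty$ for some $h\in H$, so $hch\inv$ and $d$ have a common positive power. Then $d=c^{\pm1}$ by hypothesis, and $d=c$ because in a free group no positive power of $c$ is conjugate to a negative one.

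Hence, if $Y\subseteq X$ is a ball of large radius $r$ about the base vertex, then $\pi_1(Y)=H$ and the rays leave $Y$ through $2n$ distinct vertices of valence one in $Y$. For large $m$, the reduced word of $c_i^m$ has the form $x_iw_iy_i\inv$, where $w_i$ is nonempty and $x_i,y_i$ are the prefixes of length $r$ of $c_i^\infty$ and $(c_i\inv)^\infty$. For each $i$, attach to $Y$ a new arc labelled $w_i$ from $Hx_i$ to $Hy_i$. The resulting finite graph immerses in the rose and has fundamental group $H*\langle c_1^m\rangle*\dots*\langle c_n^m\rangle$. Each basis letter defines a partial permutation of its vertices. Extending these to permutations adds edges and produces the required finite cover.
\end{proof}

\begin{lem}\label{lem:cosets}
Let $G$ be a balanced graph of free groups with cyclic edge groups, with Bass--Serre tree $T$. If $H\leq G$ is finitely generated and $A$ has finite index in the stabiliser of a vertex or edge of $T$, then $HA$ is closed.
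\end{lem}

\begin{proof}
After subdividing $T$, we may assume that $A$ has finite index in a vertex group $G_v$. By Theorem \ref{thm:wise}, some finite-index subgroup $G_0\leq G$ satisfies $G_0\cap G_v=A$. As $HA$ is a finite union of left translates of $(H\cap G_0)A$, we may replace $G$ by $G_0$ and assume that $A=G_v$.

Let $g\mapsto\bar g$ be an isomorphism onto a second copy $\bar G$ of $G$, and put $D=G*_A\bar G$. Joining the two graphs of groups at the vertex with group $A$ shows that $D$ is a graph of free groups with cyclic edge groups. It is balanced: if $c^a$ is conjugate to $c^b$ and $c$ is hyperbolic on the tree of the amalgam, compare translation lengths; if $c\neq1$ is elliptic, apply the folding map $D\to G$, which does not kill $c$. So $\langle H,\bar H\rangle$ is closed in $D$ by Theorem \ref{thm:wise}.

The map $\theta\colon G\to D$, $g\mapsto g\bar g\inv$, is continuous, so it suffices to show that $\theta\inv(\langle H,\bar H\rangle)=HA$. One inclusion holds because $\theta(ha)=h\bar h\inv$. For the other, let $g\notin A$ satisfy $\theta(g)\in\langle H,\bar H\rangle$. Since $H\cap A=\bar H\cap A$, we can write $g\bar g\inv$ as an alternating product of elements of $H\smallsetminus A$ and $\bar H\smallsetminus A$. By the normal form theorem, the first factor is an element $h\in H$ with $gA=hA$.
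\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:homology}, it is enough to prove the following.

\begin{thm}\label{thm:main}
Let $G$ be a graph of free groups with cyclic edge groups that is hyperbolic relative to virtually abelian subgroups. Every finitely generated $H\leq G$ lies in a finite-index subgroup $K\leq G$ to which all affine actions of $H$ extend.
\end{thm}

\begin{proof}
Let $T$ be the Bass--Serre tree of $G$. Since $H$ is finitely generated, it preserves a subtree $S\subseteq T$ with $H\backslash S$ finite. For the action of $H$ on $S$, choose a lifted spanning tree $S_0$, lifted edges $e$ and elements $t_e\in H$ as in Section \ref{sub:BS}. The groups $H_v$ are finitely generated, because the groups $H_e$ are cyclic.

\begin{step}[The vertex groups]
Fix a vertex $v\in S_0$. Let $\Cl_v\subseteq\Cl$ be the set of classes of nontrivial elements of $G$ that fix an edge of $S$ at $v$. These edges form finitely many $H_v$-orbits and have cyclic stabilisers, so $\Cl_v$ is a finite union of $H_v$-orbits. Discard the orbits whose classes meet $H_v$, and choose one representative $[c_i]$, with $c_i\in G_v$, from each of the others. Lemma \ref{lem:hall} gives a finite-index subgroup
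\begin{equation}\label{eq:Fv}
    F_v=H_v*\langle c_1^m\rangle*\dots*\langle c_n^m\rangle*J\leq G_v.
\end{equation}
\end{step}

\begin{step}[The subgroup $K$]
Consider the following finitely many pairs $(g,A)$.
\begin{enumerate}
    \item[(a)] For each $v\in S_0$, take $A=F_v$ and one element $g$ from each nontrivial left coset of $F_v$ in $G_v$.
    \item[(b)] Fix representatives of the $H$-orbits of vertices and edges of $S$. For any two distinct representatives $x,y$ in the same $G$-orbit, take $A=G_x$ and one element $g$ with $gx=y$.
\end{enumerate}
Each pair satisfies $g\notin HA$: in (a) because $HF_v\cap G_v=H_vF_v=F_v$, and in (b) because $y\notin Hx$. By Lemmas \ref{lem:comm} and \ref{lem:cosets}, there is a finite-index normal subgroup $N\leq G$ with $g\notin NHA$ for all of them. Put $K=NH$. The pairs (a) show that $K_v\leq F_v$ for all $v\in S_0$, and the pairs (b) show that $H\backslash S\to K\backslash T$ is injective.

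Thus $H\backslash S$ is a connected subgraph of $K\backslash T$, and our choices of $S_0$, $e$ and $t_e$ extend to choices for the action of $K$ on $T$. Let $L\leq K$ be the group of this subgraph. It is generated by the $K_v$ with $v\in S_0$ and the chosen $t_e\in H$, subject to \eqref{eq:rel}. It contains $H$, which is generated by the $H_v$ and the same $t_e$. By Lemma \ref{lem:cyclic}, affine actions of $L$ extend to $K$. It remains to extend a given affine action $\alpha$ of $H$, on a module $M$, to $L$.
\end{step}

\begin{step}[Prescribing the fixed points]
The stabiliser in $H$ of any class in $\Cl$ is virtually abelian by Lemma \ref{lem:comm}, so it fixes a point of $M$ by Lemma \ref{lem:fix}(2). Choosing such a point for one class in each $H$-orbit, we obtain a map $p\colon\Cl\to M$ with
\begin{equation}\label{eq:p}
    p[hgh\inv]=\alpha(h)\,p[g]\qquad(h\in H,\ 1\neq g\in G).
\end{equation}
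In particular, each nontrivial $h\in H$ fixes $p[h]$.

For $v\in S_0$, define an affine action $\alpha_v$ of $F_v$ on the free factors in \eqref{eq:Fv}: use $\alpha$ on $H_v$, centre $\langle c_i^m\rangle$ at $p[c_i]$, and centre $J$ at $0$. Then
\begin{equation}\label{eq:fixes}
    \alpha_v(g)\text{ fixes }p[g]\quad\text{whenever }1\neq g\in F_v\text{ and }[g]\in\Cl_v.
\end{equation}
Indeed, \eqref{eq:p} gives this when $g\in H_v$ and when $g=hc_i^mh\inv$ with $h\in H_v$. Every class in $\Cl_v$ contains an element of one of these two kinds, so Lemma \ref{lem:fix}(1) gives the general case.
\end{step}

\begin{step}[Gluing]
Let $K_v\leq F_v$ act by $\alpha_v$, and let $t_e$ act by $\alpha(t_e)$. We check the relations \eqref{eq:rel}. Let $e\subseteq S$ run from $u$ to $t_ew$, let $1\neq g\in K_e$, and put $g'=t_e\inv gt_e$. The element $g$ fixes the edge $e$ of $S$ at $u$, and $g'$ fixes the edge $t_e\inv e$ of $S$ at $w$, so \eqref{eq:fixes} applies to both. Hence the affine maps
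\[
    \alpha_u(g)\qquad\text{and}\qquad\alpha(t_e)\,\alpha_w(g')\,\alpha(t_e)\inv
\]
both fix the point $p[g]=\alpha(t_e)\,p[g']$. They both have linear part $g$, so they are equal. We obtain an affine action of $L$ that agrees with $\alpha$ on the groups $H_v$ and the elements $t_e$, and therefore on $H$. \qedhere
\end{step}
\end{proof}

\section{The Strengthened Hanna Neumann Conjecture}\label{sec:SHNC}

Let $G$ be as in Theorem \ref{thm:A}. We follow the strategy of \cite{Jai17,AJ22}, with a semidirect product taking the place of their twisted group rings. We quote three further results, all of which are also used in \cite{FM23}.
\begin{enumerate}
    \item[(i)] The rational group algebra of a locally indicable group embeds in a division ring \cite[Corollary 1.4]{JL20}.
    \item[(ii)] In a balanced graph of free groups with cyclic edge groups, double cosets of finitely generated subgroups are closed \cite[Theorem 2.2]{MM25}.
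    \item[(iii)] Finitely generated subgroups of $G$ are relatively quasiconvex \cite[Corollary D]{BW13}, so any two have finitely generated intersection \cite[Section 9]{Hru10}.
\end{enumerate}

A finitely generated subgroup $1\neq W\leq G$ is again a graph of free groups with cyclic edge groups, so it has a finite classifying space of dimension at most $2$. It has a nontrivial free factor that is free or has only infinite edge groups. This factor has $\chi\leq0$, so it maps onto $\Z$. Hence $G$ is locally indicable.

Let $B$ be the free abelian group on the $G$-set $\bigsqcup_KG/K$, where $K$ runs over the subgroups of finite index. Then $B\rtimes G$ is locally indicable, so $\Q[B\rtimes G]$ embeds in a division ring $\D$ by (i). This ring is admissible. For $W$ as above we have $H_0(W;\D)=0$, and the Mayer--Vietoris sequence embeds $H_2(W;\D)$ in $\bigoplus_eH_1(W_e;\D)=0$. Therefore $\dim_\D H_1(W;\D)=\rchi(W)$, and this also holds for $W=1$.

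For a $G$-set $\Omega$, let $\D[\Omega]$ be the left $\D$-vector space with basis $\Omega$, on which $G$ acts from the right by $(d\,\omega)g=(dg)(g\inv\omega)$. Put $\HH(\Omega)=H_1(G;\D[\Omega])$. The functor $\HH$ takes disjoint unions to direct sums. By Shapiro's lemma, $\HH(G/W)=H_1(W;\D)$, and projections $G/W\to G/W'$ induce the usual maps on homology.

Let $x\colon\Omega\to B$ be a $G$-map, so that $x(g\omega)=g\,x(\omega)\,g\inv$ in $\D$. For any $G$-set $\Omega'$, the rule $d\,(\omega,\omega')\mapsto d\,x(\omega)\,\omega'$ is $\D$-linear and $G$-equivariant. It induces a map
\[
    x_*\colon\HH(\Omega\times\Omega')\longrightarrow\HH(\Omega'),
\]
which is natural in $\Omega'$.

\begin{lem}\label{lem:coords}
Let $U\leq G$ be finitely generated and let $m=\rchi(U)$. There are $G$-maps $x_1,\dots,x_m\colon G/U\to B$ such that
\[
    (x_{1*},\dots,x_{m*})\colon\HH(G/U\times G/K)\longrightarrow\HH(G/K)^m
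\]
is injective for every finite-index subgroup $K\leq G$.
\end{lem}

\begin{proof}
Let $K$ have index $n$ and let $z\colon G/K\to B$ be the inclusion. The Vandermonde matrix $(z(\omega)^j)$, with $\omega\in G/K$ and $0\leq j<n$, is invertible over the subfield of $\D$ generated by $B$. So the $G$-maps $z^0,\dots,z^{n-1}$ give an isomorphism $\D[G/K\times\Omega']\cong\D[\Omega']^n$. In particular, for every $\Omega'$,
\begin{equation}\label{eq:joint}
    \bigcap_{y\colon G/K\to B}\ker\bigl(y_*\colon\HH(G/K\times\Omega')\to\HH(\Omega')\bigr)=0.
\end{equation}

By Theorem \ref{thm:A}, a projection embeds $\HH(G/U)$ in $\HH(G/K_0)$ for some $K_0$ of finite index. By \eqref{eq:joint} with $\Omega'$ a point, the maps $x_*\colon\HH(G/U)\to\HH(G/G)$ have no common kernel as $x$ ranges over the $G$-maps $G/U\to B$. Since $\dim_\D\HH(G/U)=m$, some $m$ of them, $x_{1*},\dots,x_{m*}$, already have no common kernel.

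Now suppose that every $x_{i*}$ kills $\xi\in\HH(G/U\times G/K)$. As $B$ is abelian, $x_{i*}y_*\xi=y_*x_{i*}\xi=0$ for all $i$ and all $G$-maps $y\colon G/K\to B$. Hence every $y_*\xi\in\HH(G/U)$ vanishes, and $\xi=0$ by \eqref{eq:joint}.
\end{proof}

\begin{cor}\label{cor:SHNC}
The inequality \eqref{eq:SHNC} holds for all finitely generated $U,V\leq G$.
\end{cor}

\begin{proof}
Let $t_1,\dots,t_r$ lie in distinct $(U,V)$-double cosets, and put $W_j=U\cap t_jVt_j\inv$. Let $\Omega\subseteq G/U\times G/V$ be the union of the orbits of the points $(U,t_jV)$, so that $\HH(\Omega)=\bigoplus_jH_1(W_j;\D)$. By (iii) and Theorem \ref{thm:A}, there are finite-index subgroups $U_j\leq U$ containing $W_j$ such that $H_1(W_j;\D)\to H_1(U_j;\D)$ is injective.

We have $t_i\notin Ut_jV$ for $i\neq j$. We also have $ut_j\notin U_jt_jV$ for representatives $u$ of the finitely many nontrivial cosets $U_ju\subseteq U$. By (ii), these conditions persist when $V$ is replaced by a suitable finite-index subgroup $K\leq G$ containing $V$. Then the points $(U,t_jK)$ lie in distinct orbits, and their stabilisers lie between $W_j$ and $U_j$. So $\HH(\Omega)\to\HH(G/U\times G/K)$ is injective. Composing with the map of Lemma \ref{lem:coords} gives an injection $\HH(\Omega)\to\HH(G/K)^m$, which factors through $\HH(G/V)^m$ by naturality. Taking dimensions, $\sum_j\rchi(W_j)\leq\rchi(U)\,\rchi(V)$. As $t_1,\dots,t_r$ were arbitrary, \eqref{eq:SHNC} follows.
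\end{proof}

\begin{thebibliography}{Mina23}

\bibitem[AJ22]{AJ22} Y.~Antol\'in and A.~Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. \textbf{158} (2022), 1850--1877.

\bibitem[BW13]{BW13} H.~Bigdely and D.~T.~Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. \textbf{62} (2013), 387--406.

\bibitem[BK23]{BK23} K.~Brown and O.~Kharlampovich, \emph{Quantifying separability in limit groups via representations}, preprint, 2023.

\bibitem[FM23]{FM23} S.~P.~Fisher and I.~Morales, \emph{The Hanna Neumann conjecture for graphs of free groups with cyclic edge groups}, arXiv:2311.12910.

\bibitem[Fri15]{Fri15} J.~Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1100.

\bibitem[Hal49]{Hal49} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

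\bibitem[How54]{How54} A.~G.~Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. \textbf{29} (1954), 428--434.

\bibitem[Hru10]{Hru10} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem[Jai17]{Jai17} A.~Jaikin-Zapirain, \emph{Approximation by subgroups of finite index and the Hanna Neumann conjecture}, Duke Math. J. \textbf{166} (2017), 1955--1987.

\bibitem[JL20]{JL20} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020), 1741--1793.

\bibitem[L\"uc02]{Luc02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Mina23]{Mina23} A.~Minasyan, \emph{On double coset separability and the Wilson--Zalesskii property}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2208.04058.

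\bibitem[MM25]{MM25} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, Algebr. Geom. Topol. \textbf{25} (2025); arXiv:2207.03362.

\bibitem[Min12]{Min12} I.~Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. \textbf{175} (2012), 393--414.

\bibitem[Neu56]{Neu56} H.~Neumann, \emph{On the intersection of finitely generated free groups}, Publ. Math. Debrecen \textbf{4} (1956), 186--189.

\bibitem[Neu90]{Neu90} W.~D.~Neumann, \emph{On intersections of finitely generated subgroups of free groups}, Groups---Canberra 1989, Lecture Notes in Math. 1456, Springer, 1990, 161--170.

\bibitem[Nib92]{Nib92} G.~A.~Niblo, \emph{Separability properties of free groups and surface groups}, J. Pure Appl. Algebra \textbf{78} (1992), 77--84.

\bibitem[Osi06a]{Osi06a} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

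\bibitem[Osi06b]{Osi06b} D.~V.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006), 99--118.

\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sta83]{Sta83} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Wil08]{Wil08} H.~Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. \textbf{18} (2008), 271--303.

\bibitem[Wis00]{Wis00} D.~T.~Wise, \emph{Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. \textbf{51} (2000), 107--129.

\end{thebibliography}

\end{document}
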